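# The Petersen graph is the only minimal contra pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Goddyn's conjecture that every permutation graph other than the Petersen graph has a removable circuit. We deduce the conjecture of Fleischner and Jackson that the Petersen graph is the only minimal obstruction to faithful circuit covers of cubic graphs. The main tool is a structure theorem for unions of two circuits, proved by a descent on signed permutations. We also show that the two defining circuits of a permutation graph extend to a circuit double cover unless its order is 2 modulo 8.

## 1. Introduction

Graphs may have parallel edges. A *circuit* is a connected 2-regular subgraph. A weight ω: E(G) → {1,2} is *eulerian* if the weights at each vertex have even sum. A *faithful cover* of (G,ω) is a family of circuits containing each edge e exactly ω(e) times.

For a circuit C, let G⊖C be obtained by lowering the weights on C by one, and then deleting edges of weight zero and isolated vertices. Call C *removable* if G⊖C is bridgeless, and *strongly removable* if G⊖C is also connected.

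A bridgeless cubic graph with an eulerian weight and no faithful cover is a *contra pair*. It is *minimal* if it has no removable circuit and G−e has a faithful cover for every edge e of weight 2 [13]. The standard example is the Petersen graph P₁₀ with the weight ω₁₀ that equals 2 on a perfect matching and 1 elsewhere.

A *permutation graph* is a simple cubic graph with a 2-factor F consisting of two chordless circuits. The other edges are *spokes*. We give weight 1 to F and weight 2 to the spokes.

### Previous results

Ellingham [5] proved that a permutation graph is Hamiltonian or contains a subdivision of P₁₀. Alspach and Zhang [2] and Alspach, Goddyn and Zhang [1] reduced minimal contra pairs to permutation graphs, and concluded that every contra pair contains such a subdivision. Two conjectures assert that the obstruction is the Petersen graph itself.

* **Fleischner–Jackson conjecture** (see [13]). Every minimal contra pair is (P₁₀,ω₁₀).
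* **Goddyn's conjecture** (see [7] and [4, Section 4]). Every permutation graph other than P₁₀ has a circuit C such that G−(E(C)∩E(F)) is 2-connected.

Goldwasser and Zhang, Lai and Zhang [11], and Kaiser, Sereni and Yilma [10] strengthened Ellingham's theorem by locating more Petersen subdivisions; see [10] for an account. Zhang [13] proved that the first conjecture would follow from his Hamilton weight conjecture. A related excluded-minor theorem for transition systems appears in [6]. Goddyn's conjecture was verified by computer up to order 36 in [4]. Further evidence came from the generation of all permutation snarks up to order 46 in [8]. To my knowledge, both conjectures have remained open.

### New results

**Theorem 1.** Let G ≠ P₁₀ be a permutation graph with any defining 2-factor F. Then G has a circuit C such that G−(E(C)∩E(F)) is 2-connected. If G is not 3-edge-colourable, C can be chosen to avoid any prescribed spoke.

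**Theorem 2.** The only minimal contra pair is (P₁₀,ω₁₀).

It follows that the Petersen subdivision in a contra pair can be chosen to respect the weights. To *insert a bead* in an edge of weight 2, subdivide it twice and replace the middle edge by two parallel edges of weight 1.

**Corollary 3.** Let G be bridgeless with maximum degree at most 3, and let ω be an eulerian weight with no faithful cover. Then G has a subgraph G′ with a weight ω′ ≤ ω such that (G′,ω′) arises from (P₁₀,ω₁₀) by inserting beads and subdividing edges.

Brinkmann, Goedgebeur, Hägglund and Markström [4] asked whether every permutation snark has order 2 modulo 8. We prove the corresponding statement for contra pairs, which include the snarks constructed in [9].

**Theorem 4.** Let a cubic graph have a 2-factor consisting of two circuits, with t edges between them. If t ≢ 1 (mod 4), some circuit double cover contains both circuits. In particular, this holds for every permutation graph whose order is not 2 modulo 8.

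We do not settle the question of [4] itself, nor the Hamilton weight conjecture.

Circuit chains come from [1, 2]. Studying consecutive circuits of a chain by contracting triangles follows [11, 13]. Our use of the patterns 2413 and 3142 parallels the use of cographs in [10]. The main new step is Lemma 8, which takes the place of the Hamilton weight conjecture.

## 2. Preliminaries

A 3-edge-colourable cubic graph has a faithful cover for every eulerian weight. Indeed, let F be the set of edges of weight 1, and let F₁, F₂, F₃ be the bicoloured 2-factors. The even subgraphs F△Fᵢ cover F once and all other edges twice.

A union of circuits is always weighted by the number of those circuits containing each edge.

**Lemma 5 (chains).** Let G be a connected bridgeless cubic graph with more than two vertices and an eulerian weight. Let e = aa′ have weight 2, and suppose that no strongly removable circuit avoids e. Then every faithful cover of G−e can be ordered Z₁,…,Z_ℓ, with ℓ ≥ 2, so that:

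* a lies only on Z₁, and a′ lies only on Z_ℓ;
* two members meet if and only if they are consecutive.

*Proof.* The intersection graph of the cover is connected. Take a shortest path in it from a member containing a to a member containing a′.

Suppose that some member is off this path. Extend the path to a spanning tree and take a leaf C off the path. Then G⊖C is a connected union of circuits, together with the edge e joining two of its vertices. So C is strongly removable, a contradiction.

Thus the path contains every member. Each vertex other than a and a′ lies on at least two members, so ℓ ≥ 2. ∎

We call such a cover a *chain*.

**Lemma 6 (lifting).** Given a chain, let U = Zᵢ∪…∪Zⱼ with i < j. Let p = a if i = 1, and otherwise let p be a vertex of Zᵢ₋₁∩Zᵢ. Let q = a′ if j = ℓ, and otherwise let q be a vertex of Zⱼ∩Zⱼ₊₁. Add to U a new edge pq of weight 2. If a circuit C avoiding p and q is strongly removable in U+pq, then it is strongly removable in G.

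*Proof.* The graph G⊖C is the union of the connected graph U⊖C, the other circuits of the chain, and e. It is connected even without e, so e is not a bridge. No edge of those other circuits is a bridge. Any remaining edge f lies on a circuit of (U+pq)⊖C. If this circuit uses pq, replace pq by a walk through the other circuits and e. That walk avoids f, so f is not a bridge. ∎

**Lemma 7 (triangles).** Suppose that every vertex of a cubic graph has edge weights 1, 1, 2. Contract a triangle whose own edges have weights 1, 1, 2. Then strongly removable circuits lift to strongly removable circuits, and distinct faithful covers lift to distinct faithful covers.

*Proof.* Let the triangle be rst, where st has weight 2. Consider a circuit through the contracted vertex that is strongly removable or belongs to a faithful cover. It must use the outer edge of weight 2, which is the one at r. If it leaves at s, route it along r,t,s. If it leaves at t, route it along r,s,t.

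This lifts faithful covers. For a single circuit, the graph left after its removal changes only by a subdivision, or by expanding a vertex into a triangle. ∎

Consider an edge of weight 2 whose neighbouring edges all have weight 1. The two circuits through it in a faithful cover pair the edges at one end with those at the other. We call this the *pairing* at that edge.

## 3. Unions of two circuits

Let H be a cubic graph that is the union of two circuits P and Q. Both are Hamiltonian, and their *common edges* form a perfect matching. Choose edges p ∈ E(P)∖E(Q) and q ∈ E(Q)∖E(P). Form H⁺ by subdividing these edges with vertices, also called p and q, and adding an edge pq of weight 2.

**Lemma 8.** If there are n ≥ 2 common edges, then one of the following holds.

1. H has a triangle, or a digon with both edges of weight 1, containing neither p nor q.
2. H⁺ has a strongly removable circuit avoiding p and q.
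3. H has a faithful cover whose pairings differ from those of {P,Q} at exactly four common edges.

The proof occupies this section. Suppose that none of the three outcomes holds.

### 3.1. The diagram

Orient P and Q, starting from p and q. Represent each common edge s by a *point* (x(s),y(s)), where x(s), y(s) ∈ {1,…,n} are its ranks along P and Q. Call s *negative* if P and Q traverse it in the same direction, and *positive* otherwise. The word "point" always means one of these n points. An arbitrary element of the plane is a *position*.

Exchanging P and Q transposes the diagram. Reversing one circuit reflects the diagram and changes all signs. We use the symmetries generated by these operations freely.

For positions s and t, let X(s,t) be the set of points whose x-coordinate is strictly between x(s) and x(t). Define Y(s,t) similarly, and put

R(s,t) = X(s,t) ∩ Y(s,t).

Write s ≺ t if both coordinates of s are smaller than those of t. "Maximal" refers to this order. Two points form an *increasing* pair if they are comparable, and a *decreasing* pair otherwise.

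A pair of points (s,t) is **good** if R(s,t) = ∅ and it is either increasing with both points positive, or decreasing with both points negative.

Two points are *adjacent* if they are consecutive in both coordinates. An increasing adjacent pair gives a digon if both points are negative, and a triangle if their signs differ. Since outcome 1 fails, every adjacent pair is good.

Let c be a point and v a position. A **stop at c for (c,v)** is a point w, of sign opposite to c, such that

{c} ∪ X(w,c) ∪ Y(w,c) ⊆ R(w,v).

Of any two such stops, one lies in the open rectangle spanned by the other and v. So if there is a stop at c, there is a *farthest* one.

Write P[s,t] for the segment of P between the common edges s and t that includes both and avoids p. Define Q[s,t] similarly.

**Claim 1.** Every good pair has a stop at one of its ends.

*Proof.* By symmetry, let the pair be c ≺ v. Both points are positive and R(c,v) = ∅, so C = P[c,v] ∪ Q[c,v] is a circuit. Apart from pq, the graph H⁺⊖C is traced, with its weights, by two walks:

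* from p along P through c, then backwards along Q to q;
* from q backwards along Q through v, then along P to p.

So H⁺⊖C is connected. As outcome 2 fails, it has a bridge w. This bridge is not pq, and p and q lie on the same side of it. Hence one of the walks traverses w twice, in opposite directions. By symmetry, let it be the first. Then w ≺ c and w is negative.

The far side of the bridge is traced by the part of the walk between the two traversals. A point of X(w,c) lies on that side. Its occurrence on Q must therefore belong to the same part of the walk, or to C. Hence the point lies in R(w,v). The same argument applies to Y(w,c). So w is a stop at c. ∎

A **pinwheel** is a quadruple (w,u,b,z) with w, z negative and u, b positive, such that

x(w) < x(u) < x(b) < x(z),  y(b) < y(w) < y(z) < y(u),  (1)

and X(w,u) ∪ X(b,z) is disjoint from Y(b,w) ∪ Y(z,u). Then

C = P[w,u] ∪ Q[z,u] ∪ P[b,z] ∪ Q[b,w]

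is a circuit. Apart from pq, the graph H⁺⊖C is traced by two closed walks:

* W_p follows P from p through w, then Q through z, then P to p;
* W_q follows Q from q through b, then P backwards through u, then Q to q.

The walk W_p is a circuit if Y(w,z) ⊆ X(w,z). The walk W_q is a circuit if X(u,b) ⊆ Y(b,u). No pinwheel satisfies both inclusions, since {C, W_p, W_q} would then give outcome 3.

A *block* is a set of at least two points whose x-coordinates are consecutive and whose y-coordinates are consecutive.

**Claim 2.** Every block contains a good pair.

*Proof.* Suppose that a block contains none. A permutation of length at least two that avoids the patterns 2413 and 3142 is a direct or skew sum of smaller permutations [3]. By induction, it has an adjacent pair. So our block contains one of these patterns.

Choose an occurrence whose bounding rectangle has least area. After a reflection, its points w, u, b, z satisfy (1). A point inside the rectangle could replace:

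* w, if it were left of u and below z;
* u, if it were above z and left of b;
* z, if it were right of b and above w;
* b, if it were below w and right of u.

Hence all interior points lie in the *centre* X(u,b) ∩ Y(w,z). In particular, R(w,u), R(u,z), R(b,z) and R(w,b) are empty. None of these four pairs is good. This forces w and z to have one sign, and u and b the other.

Suppose that w and z are positive. If the centre is empty, (w,z) is good. Otherwise its leftmost point s makes (w,s) or (u,s) good. So w and z are negative, and (w,u,b,z) is a pinwheel.

Suppose that Y(w,z) contains a point right of z, and let s be the leftmost such point. Since R(z,s) is empty, s is positive. Let b′ be the highest point of X(w,s) below w. Since R(w,b′) is empty, b′ is positive. Moreover, either b′ = b or b′ is right of z.

Now R(b′,s) has no point below w, by the choice of b′. A point of R(b′,s) above w would lie in Y(w,z) and right of b. It would then be an interior point outside the centre, or contradict the choice of s. So (b′,s) is a good pair in the block, a contradiction.

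The configuration is invariant under quarter-turns, which change all signs. So the same argument shows that Y(w,z) has no point left of w, and that X(u,b) has no point above u or below b. The pinwheel therefore satisfies both inclusions, a contradiction. ∎

### 3.2. Hulls

At each end of a good pair, take the farthest stop, or the end itself if it has no stop. The closed rectangle spanned by these two points is the **hull** of the pair.

**Claim 3.** Let K be the hull of an increasing good pair. Every good pair in K has its hull contained in K. For a decreasing pair the containment is strict.

*Proof.* Let c ≺ v be the original pair, and let α ≺ β be the corner points of K.

First let (c′,v′) be a decreasing good pair in K, with c′ its upper left end. Let w be a stop at c′. Since α is below v′, it is not in R(w,v′), so w is not left of α. Since β is right of v′, it is not in R(w,v′) either, so w is not above β. Thus w is interior to K. The other end is symmetric.

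Now let c′ ≺ v′ be good in K, and suppose that a stop w at c′ lies outside K. Then α = c′ or α ∈ X(w,c′) ∪ Y(w,c′). In both cases w ≺ α. We show that w is a stop at c for (c,v), contrary to the choice of α.

Let s ∈ X(w,c). If x(s) ≥ x(α), then s ∈ {α} ∪ R(α,v) ⊆ R(w,v). Otherwise s ∈ X(w,c′) ⊆ R(w,v′), so y(w) < y(s) < y(β). If s were above v, we would have s ∈ Y(v,β) ⊆ R(c,β), although s is left of c. Hence s ∈ R(w,v).

The argument for Y(w,c) is the same, and stops at v′ are symmetric. ∎

### 3.3. Traps

A **trap** is a triple (w,u,z), with w, z negative and u positive, such that

x(w) < x(u) < x(z),  y(w) < y(z) = y(u) − 1,

and the following hold for S = X(u,z).

* **(T1)** Y(w,z) ⊆ S.
* **(T2)** Every point of X(w,u) is above u, and is below every point of S that is above u.
* **(T3)** Some point of S is above u or below w.
* **(T4)** Some point is right of z and above u.

Its *width* is x(z) − x(w). The image of a trap under a symmetry is also called a trap, and has the same width. We shall show that traps exist, and that every trap yields a narrower one.

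**Claim 4.** Let w be a negative point, and let v ≻ w be a position. Suppose that some point has both coordinates at least those of v. Put Ω = {w} ∪ R(w,v), and suppose that:

* Ω contains no good pair;
* Ω has a positive maximal point;
* w is a stop at c for (c,v), for every positive maximal point c of Ω.

Then Ω contains a trap.

*Proof.* For each positive maximal point c, choose w_c maximal among the points s ∈ Ω with s ≺ c. Then R(w_c,c) is empty, so w_c is negative. Put

A_c = X(w_c,c),  B_c = Y(w_c,c).

Both sets lie in Ω, because w is a stop at c. They are not both empty, because adjacent pairs are good.

Every point of B_c is right of c. Otherwise, take the rightmost point s of B_c that is left of c. It is left of w_c, and both R(s,c) and R(s,w_c) are empty. So one of (s,c) and (s,w_c) is good, a contradiction. Symmetrically, every point of A_c is above c.

List the positive maximal points from left to right as c₁,…,c_m. For consecutive points c = cᵢ and c′ = cᵢ₊₁, we cannot have both c′ ∈ B_c and c ∈ A_{c′}. Indeed, we would then have X(c,c′) ⊆ A_{c′} and Y(c,c′) ⊆ B_c. By the preceding paragraph and the maximality of c and c′, both sets would lie in R(c,c′). Then {c,c′} ∪ R(c,c′) would be a block in Ω, contrary to Claim 2.

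Let u = cᵢ be the first point in the list for which i = m or cᵢ₊₁ ∉ B_u. If i > 1, the last paragraph gives cᵢ₋₁ ∉ A_u. So A_u ∪ B_u contains no positive maximal point of Ω. After transposing, assume that B_u ≠ ∅.

Let z be the highest point of B_u, so y(z) = y(u) − 1. Any point s ≻ z also satisfies s ≻ u. Hence z is maximal in Ω, and so it is negative.

Suppose that B_u has a point right of z, and let z′ be the highest one. It too is maximal in Ω, and hence negative. Then (z,z′) is good, a contradiction. So z is the rightmost point of B_u.

Thus (w_u,u,z) satisfies (T1). A point of X(u,z) above u is outside Ω, so its height is at least y(v). As A_u ⊆ Ω, this gives (T2). If (T3) failed, B_u ∪ {u} would be a block in Ω. Finally, (T4) follows from the assumption on v. ∎

**Claim 5.** The hull of any good pair contains a trap, each of whose three points is interior to the hull or is a stop of the pair.

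*Proof.* Among hulls contained in the given hull, choose an inclusion-minimal one, K. By Claim 1 and symmetry, assume that K belongs to an increasing pair and that its lower left corner w is a stop. In particular, w is negative.

By Claim 3, every good pair in K is increasing and has hull K. So w is a stop at the lower end of every such pair. Choose such a pair c ≺ v with v minimal.

Then Ω = {w} ∪ R(w,v) contains no good pair, and c is a positive maximal point of Ω. Every positive maximal point of Ω forms a good pair with v. Claim 4 therefore gives a trap in Ω.

All points of Ω other than w are interior to the original hull. If w is not interior, it is the lower left corner of that hull. Being negative, it is then a stop of the original pair. ∎

### 3.4. The descent

The set of all points is a block, so Claims 2 and 5 give a trap. Choose a trap (w,u,z) of least width d, oriented as in the definition. Put S = X(u,z).

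Call a set of points *small* if its heights lie in an interval J such that every point with height in J belongs to S. Since |S| < d, any two points of a small set differ by less than d in each coordinate. Hence **no small set contains a trap**.

**Case 1: S has a point above u.** Let t be the lowest such point.

*Suppose that t is positive.* Then (u,t) is good. A stop s at u would lie below z, and would force z ∈ R(s,t). This is impossible, because z is right of t.

Let s be the farthest stop at t. Since z ∉ R(u,s), the point s is left of z. So all points with heights in [y(t),y(s)] belong to S. Every point of the hull other than u has such a height, by the choice of t. By Claim 5, a small set contains a trap, a contradiction.

*Suppose that t is negative.* Then (t,z) is good. By (T1), a stop s at z would lie below w. It would force w ∈ R(t,s), which is impossible because w is left of t.

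Let s be the farthest stop at t. Since w ∉ R(s,z), the point s is right of w. It is above t, so (T2) gives s ∈ S. All points with heights in [y(t),y(s)] therefore belong to S. Every point of the hull other than z has such a height. Claim 5 again gives a contradiction.

**Case 2: S has no point above u.** Let Π be the set of points of X(w,z) below w. By (T2) and (T3), it is a nonempty subset of S. Let b be its highest point.

*Suppose that b is negative.* Then (w,b) is good. By (T1), a stop s at w would lie above z. It would force z ∈ R(s,b), which is impossible because z is right of b.

Let s be the farthest stop at b. Since z ∉ R(w,s), the point s is left of z. All points with heights in [y(s),y(b)] therefore belong to Π. Every point of the hull other than w has such a height. Claim 5 gives a contradiction.

*Suppose finally that b is positive.* Let v be the position (x(z),y(w)).

Let c be any positive maximal point of Π. We first show that there is a stop at c for (c,v). By (T2) and the maximality of c, the quadruple (w,u,c,z) is a pinwheel. Let C be its circuit. The walk W_p is a circuit by (T1), and it meets W_q by (T4). So H⁺⊖C is connected and pq is not a bridge.

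Since outcome 2 fails, there is a bridge s, traversed twice by W_q in opposite directions. As S has no point above u, we have s ∈ X(u,c) and s ≺ c. The directions show that s is negative.

As in Claim 1, a point of X(s,c) has its occurrence on Q either between the two traversals or on C. So it belongs to Y(s,c) ∪ Y(c,w). Likewise, a point of Y(s,c) belongs to X(s,c) ∪ X(c,z) ∪ X(w,u), and (T2) excludes the last set. Thus s is a stop at c for (c,v).

Let s(c) be the farthest such stop, and put

Ω(c) = {s(c)} ∪ R(s(c),v).

Since u ∉ R(s(c),v), the point s(c) is right of u. So Ω(c) ⊆ Π. The set Ω(b) consists exactly of the points with heights in [y(s(b)),y(b)], and is therefore small.

We need the following observation.

> (∗) Let c′ ∈ Ω(c) be positive. Let v′ ≻ c′ be a position with both coordinates at most those of v. Then every stop s at c′ for (c′,v′) lies in Ω(c).

Otherwise s(c) ∈ X(s,c′) ∪ Y(s,c′), and so s ≺ s(c). Every point with a coordinate strictly between those of s and s(c) then lies in R(s,v′) ⊆ R(s,v). Thus s is a stop at c for (c,v) farther than s(c). This proves (∗).

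Suppose that Ω(b) contains a good pair. We check that all its stops lie in Ω(b).

* At the lower end of an increasing pair, this follows from (∗).
* A stop at the upper end of an increasing pair is below w, because w is left of the pair. It is then left of z, because z is above it.
* A stop at the upper left end of a decreasing pair is right of s(b), because s(b) is below the pair. It is then below w, because w is left of it.
* A stop at the lower right end of a decreasing pair is above s(b), because s(b) is left of the pair. It is left of z, because z is above the pair.

So all points of the hull lie in the small set Ω(b), contrary to Claim 5. Hence Ω(b) contains no good pair.

Choose a positive maximal point c of Π for which Ω(c) ⊆ Ω(b) is inclusion-minimal. Every positive maximal point c′ of Ω(c) is maximal in Π. By (∗), Ω(c′) ⊆ Ω(c), and so s(c′) = s(c). Also, z has both coordinates at least those of v. Claim 4 now gives a trap in the small set Ω(c).

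This contradiction proves Lemma 8. ∎

## 4. Proof of Theorem 1

### 4.1. Ladders

Call (H,P,Q,p) a *ladder of size k* if its vertices can be numbered modulo 2k around Q so that:

* the common edges are the edges {2j,2j+1};
* the other edges of P are p = {0,k} and the *rungs* rᵢ = {i,−i} for 1 ≤ i < k.

The *end edges* are the edges of E(Q)∖E(P) at 0 and at k. A rung divides Q into two open arcs, its *sides*. The path P−p is 0, 1, −1, −2, 2, 3, …, k. This gives the following property.

> **(L)** The common edges at the two ends of a rung r point into different sides. The component of P−p−r containing an end s of r consists of s and the vertices on the side into which the common edge at s points.

**Lemma 9.** Let H = P∪Q and p be as in Section 3, with at least two common edges. Let a nonempty set of edges of E(Q)∖E(P) be *marked*. Suppose that:

* {P,Q} is the only faithful cover of H;
* outcome 2 of Lemma 8 fails for every marked edge q;
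* every triangle contains p or a marked edge.

Then H is a ladder, and both its end edges are marked.

*Proof.* The common edges, the edges only in P and the edges only in Q form a proper 3-edge-colouring. So every triangle has weights 1, 1, 2.

Fix a marked edge q. Uniqueness of the cover excludes outcome 3. It also excludes a digon of weight 1, whose edges could be exchanged between P and Q. So Lemma 8 gives a triangle avoiding p and q. Contract it. By Lemma 7, we can repeat this until two vertices remain.

Thus H arises from three parallel edges, two of which are p and q, by expanding vertices into triangles. In particular, H is 3-edge-connected, and p and q lie in a common 3-edge-cut.

Suppose that a triangle T contains no end of p. It then contains a marked edge q. A 3-edge-cut containing p and q contains exactly two edges of T. Moving their common vertex across the cut gives a 2-edge-cut, a contradiction. So every triangle contains an end of p.

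This property survives each of the contractions above, since the contracted vertex is an end of p. Therefore every expansion takes place at an end of p. Such an expansion turns a ladder into a ladder, so H is a ladder.

The triangles {−1,0,1} and {k−1,k,k+1} do not contain the edge p. Hence both end edges are marked. ∎

**Lemma 10.** Let a cubic graph U be the union of circuits P, Q, P′, with P and P′ disjoint. Let p ∈ E(P)∖E(Q) and p′ ∈ E(P′)∖E(Q). Suppose that, after suppressing vertices of degree two, (P∪Q,p) and (P′∪Q,p′) are ladders around Q of sizes k, m ≥ 2. Suppose also that each end edge of either ladder contains vertices of the other.

Form U⁺ by subdividing p and p′ and joining the new vertices by an edge of weight 2. If max(k,m) ≥ 3, then U⁺ has a strongly removable circuit avoiding p and p′.

*Proof.* Assume that k ≥ 3, and orient Q by the numbering of the first ladder. The weights alternate around Q. Colour the tail of each edge of weight 2 black and its head white. The two ends of any rung then have the same colour. The rung r₁ is white and r₂ is black.

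We first find two crossing rungs of opposite colours. Every vertex of P′ lies in one of three arcs of Q:

* A, from −1 to 0;
* B, from 1 to 2;
* D, from 2 to −2.

Both A and D contain such vertices, by the assumption on end edges. Take a shortest subpath of P′−p′ from A to D. Its first edge is a rung tt′ with t ∈ A, and this rung crosses r₁.

If t′ ∈ D, the rung also crosses r₂, and one of r₁ and r₂ has the opposite colour. Otherwise t′ ∈ B. The path later reaches D, so by (L) the common edge at t′ points forwards. Then tt′ is black and crosses the white rung r₁.

Now let r ⊆ P and r′ ⊆ P′ be crossing rungs of opposite colours. Their ends divide Q into four arcs. Two opposite arcs begin and end with edges of weight 2. Together with r and r′, they form a circuit C. The other two arcs begin and end with edges of weight 1. Together with P−r and P′−r′, they form a closed walk W that traces U⊖C and passes through p and p′.

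A bridge of U⁺⊖C would have to be traversed twice by W. So it would be a common edge f inside one of the latter two arcs. By symmetry, assume that f ∈ E(P). Let s be the end of that arc on r, and let s′ be the other end of r.

The arc leaves s by an edge of weight 1. By (L), f lies in the component of P−p−r containing s′. So W visits

s′, f, p, s, f, p′

in this order. The two parts of W−f contain p and p′ respectively, and the edge pp′ joins them. Hence f is not a bridge, and C is strongly removable. ∎

### 4.2. Completion of the proof

Let G ≠ P₁₀ be a permutation graph with n spokes. A connected bridgeless graph of maximum degree three is 2-connected. So it suffices to find a strongly removable circuit.

If G is 3-edge-colourable, it has a faithful cover. A leaf of a spanning tree of the intersection graph of that cover is strongly removable.

Assume that G is not 3-edge-colourable. Then n is odd. Also n ≥ 7, since P₁₀ is the only bridgeless cubic graph on at most ten vertices that is not 3-edge-colourable. In particular, G has no triangle. Fix a spoke e = aa′, and suppose that no strongly removable circuit avoids e.

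**The covers of G−e.** Colour the edges of F with two colours, alternating at every vertex except a and a′. Each colour class, together with the spokes other than e, is a union of disjoint circuits. This gives a faithful cover of G−e.

Conversely, every faithful cover of G−e is a chain by Lemma 5. Colouring its members alternately shows that it arises in this way. Up to exchanging the colours everywhere, there are only two such colourings of F. They differ by an exchange on one circuit of F. Consequently:

> **(R)** Distinct faithful covers of G−e have different pairings at every spoke other than e.

Fix a cover Z₁,…,Z_ℓ. Each member contains a spoke and determines the pairing there. So (R) implies:

> **(U)** Every proper subfamily of the cover is the only faithful cover of its union.

**The case ℓ = 2.** Apply Lemma 8 with H⁺ = G. Outcomes 1 and 2 are impossible. Outcome 3 and (R) give n − 1 = 4, a contradiction.

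**The case ℓ ≥ 3.** Let U be Z₁∪Z₂∪Z₃ with its vertices of degree two suppressed. Let p be the edge containing a. Let p′ be the edge containing a′ if ℓ = 3, and otherwise an edge containing a vertex of Z₄.

Consider Z₁∪Z₂, with its vertices of degree two suppressed. Mark the edges that contain vertices of Z₃. There are k ≥ 2 common edges, since otherwise Z₁ would be a triangle in G. The three hypotheses of Lemma 9 follow from (U), Lemma 6 and the absence of triangles in G. So Z₁∪Z₂ is a ladder of size k around Z₂, and both its end edges contain vertices of Z₃.

In U, repeatedly contract triangles that lie in Z₂∪Z₃ and avoid the edge p′, until none remains. Call the result U′, and keep the names of the three circuits. These contractions change neither the first ladder nor its set of marked edges. Hence Z₂ and Z₃ still have m ≥ 2 common edges.

Now consider Z₂∪Z₃ in U′, again suppressing vertices of degree two. Mark the edges that contain vertices of Z₁. Every triangle contains p′ or a marked edge, by construction. The other hypotheses of Lemma 9 follow from (U) and Lemmas 6 and 7. So this is a ladder of size m around Z₂, and both its end edges contain vertices of Z₁.

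If max(k,m) ≥ 3, Lemmas 10, 7 and 6 give a strongly removable circuit of G avoiding e. Therefore k = m = 2.

The common edges of the two ladders now alternate around Z₂. So U′ is a circuit z₀z₁…z₇ with its four diagonals zᵢzᵢ₊₄. The edges of weight 2 are z₀z₁, z₂z₃, z₄z₅ and z₆z₇. The edges of weight 1 form the two circuits z₁z₂z₆z₅ and z₃z₄z₀z₇. Colouring these alternately, in the two essentially different ways, gives two faithful covers of U′.

By Lemma 7 and (U), this forces ℓ = 3. We have shown that Z₁ and Z₂ share exactly two spokes in G. Reversing the chain shows that Z₂ and Z₃ also share exactly two. Thus n = 5, a contradiction. ∎

## 5. Minimal contra pairs

**Proof of Theorem 2.** The reduction to permutation graphs is due to [1, 2]; we include it for completeness.

Let (G,ω) be a minimal contra pair. It is connected, since otherwise we could delete an edge of weight 2 outside a component with no faithful cover. Lemma 5 applies to every edge e = aa′ of weight 2.

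In a faithful cover of G−e, the vertex a lies on only one circuit. So its other two edges have weight 1. Every vertex meets an edge of weight 2, and hence the edges of weight 1 form a 2-factor F.

Colour the members of the chain alternately. The colours then alternate along F at every vertex except a and a′. So a circuit of F is odd if and only if it contains exactly one of a and a′. Some circuit of F is odd, because G is not 3-edge-colourable. Thus F has exactly two odd circuits, and e joins them.

This holds for every edge e of weight 2, so G is a permutation graph with defining 2-factor F. By Theorem 1, G = P₁₀, and then ω = ω₁₀. ∎

**Proof of Corollary 3.** We use induction on the total weight. We may assume that G is connected. It is not a circuit, so after suppressing vertices of degree two we may assume that it is cubic.

If C is removable, then G⊖C has no faithful cover, and induction applies. It also applies if e has weight 2 and G−e is bridgeless with no faithful cover.

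Suppose that e has weight 2 and G−e has a bridge f. Then {e,f} is an edge-cut, and f has weight 2 by parity. Close each side with a new edge of weight 2. Faithful covers of the two resulting graphs would combine into one of G. So one of them has no faithful cover, and by induction it contains the required subgraph.

If that subgraph uses the new edge with weight 1, replace the edge by a path through the other side.

If it uses the new edge with weight 2, consider the cuts of the other side that separate the ends of e and f. Each has positive even weight. So there is an acyclic integral flow of value 2 through that side, with capacities ω. Since all degrees are at most three, this flow, including e and f, arises from an edge of weight 2 by inserting beads and subdividing. Use it in place of the new edge.

In the remaining case (G,ω) is a minimal contra pair, and Theorem 2 applies. ∎

## 6. Proof of Theorem 4

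We use the Penrose polynomial and Penrose's three-term identity at −2 [12].

Let F be the 2-factor, and let M be its complementary perfect matching. Orient both circuits of F. At an edge uv ∈ M, the four incident half-edges of F can be paired in three ways:

* ρ pairs the two at u, and the two at v;
* δ pairs the incoming half-edge at each end with the outgoing one at the other end;
* κ pairs the two incoming half-edges, and the two outgoing ones.

A choice σ of pairings at all edges of M joins the edges of F into c(σ) closed curves. Let k(σ) be the number of pairings of type κ, and put

$$\Phi(\lambda)=\sum_{\sigma\in\{\delta,\kappa\}^M}(-1)^{k(\sigma)}\lambda^{c(\sigma)}.$$

Say that a pairing *fits* a colouring of E(F) if each of its two pairs is monochromatic. For a positive integer λ, colouring the closed curves gives

$$\Phi(\lambda)=\sum_{f:E(F)\to\{1,\dots,\lambda\}}\ \prod_{e\in M}\big(\mathbf 1[\delta\text{ fits }f\text{ at }e]-\mathbf 1[\kappa\text{ fits }f\text{ at }e]\big).$$

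In a nonzero term, each edge of M sees the same two distinct colours at both ends. Each colour class, together with the edges of M that it meets, is then a union of disjoint circuits. These circuits and the two circuits of F form a circuit double cover.

Suppose that no such double cover exists. Then Φ vanishes at every positive integer, so it is the zero polynomial.

Fix the pairings at all edges of M but one. The three choices at the last edge give c+1, c and c curves in some order, and

$$(-2)^{c+1}+(-2)^c+(-2)^c=0.$$

At λ = −2 we may therefore replace δ−κ by ρ+2δ at each edge in turn. Let c(T) be the number of curves obtained by using δ on T and ρ elsewhere. Then

$$0=\Phi(-2)=\sum_{T\subseteq M}2^{|T|}(-2)^{c(T)}.$$

We have c(∅) = 2. Changing one ρ to δ multiplies the successor permutation of the oriented edges by a transposition, and so changes c(T) by ±1. Hence |T| + c(T) is always even.

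A term is therefore divisible by 16 unless |T| + c(T) = 2. This happens for T = ∅, which contributes 4, and for each of the t single edges joining the two circuits, which contributes −4. So 4 − 4t ≡ 0 (mod 16), that is, t ≡ 1 (mod 4).

A permutation graph has order 2t, which gives the last assertion. ∎

## References

1. B. Alspach, L. Goddyn, C.-Q. Zhang, Graphs with the circuit cover property, *Trans. Amer. Math. Soc.* 344 (1994), 131–154.
2. B. Alspach, C.-Q. Zhang, Cycle covers of cubic multigraphs, *Discrete Math.* 111 (1993), 11–17.
3. P. Bose, J. F. Buss, A. Lubiw, Pattern matching for permutations, *Inform. Process. Lett.* 65 (1998).
4. G. Brinkmann, J. Goedgebeur, J. Hägglund, K. Markström, Generation and properties of snarks, *J. Combin. Theory Ser. B* 103 (2013), 468–488.
5. M. N. Ellingham, Petersen subdivisions in some regular graphs, *Congr. Numer.* 44 (1984).
6. H. Fleischner, B. Bagheri Gh., C.-Q. Zhang, Z. Zhang, Cycle covers (III) – Compatible circuit decomposition and K₅-transition minor, *J. Combin. Theory Ser. B* 137 (2019).
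7. L. Goddyn, J. van den Heuvel, S. McGuinness, Removable circuits in multigraphs, *J. Combin. Theory Ser. B* 71 (1997).
8. J. Goedgebeur, J. Renders, S. Van Overberghe, Generation of cycle permutation graphs and permutation snarks, arXiv:2411.12606.
9. J. Hägglund, A. Hoffmann-Ostenhof, Construction of permutation snarks, arXiv:1208.3230.
10. T. Kaiser, J.-S. Sereni, Z. Yilma, Multiple Petersen subdivisions in permutation graphs, arXiv:1204.1989.
11. H.-J. Lai, C.-Q. Zhang, Hamilton weights and Petersen minors, *J. Graph Theory* 38 (2001).
12. R. Penrose, Applications of negative dimensional tensors, in *Combinatorial Mathematics and its Applications*, Academic Press, 1971.
13. C.-Q. Zhang, Cycle covers (I) – Minimal contra pairs and Hamilton weights, *J. Combin. Theory Ser. B* 100 (2010). See also AMS abstract 1047-05-190.
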